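\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}

\newenvironment{Definition}{\par\bigskip\noindent{\bf Definition.}}{\par\bigskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{A Short Proof of the Limit Spectral Graph Theorem for the
Sturm--Liouville Problem With a Complex Polynomial Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A new proof is given of the theorem of Shkalikov and Tumanov which identifies the
semi-classical limit of the spectrum of a Sturm--Liouville problem with a complex
polynomial potential with a graph of balanced, critical and singular curves. The
proof rests on one Gronwall estimate and on the mean value property of harmonic
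functions. It needs no transition matrices and treats all Stokes complexes alike,
so that intersecting and overlapping curves are covered. The quantization formulas
follow from the same estimate.
\end{abstract}
\frenchspacing

This note concerns the eigenvalues $\lambda$ of the boundary value problem
\begin{equation}\label{problem}
-y''(z)+k^2P(z,\lambda)y(z)=0,\qquad y(a)=y(b)=0,
\end{equation}
for large positive $k$. The potential
$P(z,\lambda)=a_n(\lambda)z^n+\dots+a_0(\lambda)$, $n\geqslant1$, has coefficients
holomorphic in a domain $G\subset\CC$, and $a_n$ has no zeros there. Each of the
points $a\ne b$ is either a complex number or an infinite point $e^{i\varphi}\infty$;
in the latter case the boundary condition asks that $y(re^{i\varphi})\to0$ as
$r\to+\infty$. The {\it limit spectral set} $T$ consists of the points of $G$ that
are limits of eigenvalues along some sequence $k\to\infty$.

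The directions $\varphi$ for which $a_n(\lambda)e^{i(n+2)\varphi}$ is negative divide
the plane into $n+2$ {\it Stokes sectors}. As in \cite{ST}, an infinite boundary point
must not have such a direction for any $\lambda\in G$. Two infinite boundary points must
lie in different sectors, since otherwise every $\lambda$ is an eigenvalue. The zeros
$z_j(\lambda)$ of $P$ are the {\it turning points}. Let $E$ be the set of those
$\lambda$ for which a turning point is multiple or coincides with a finite boundary
point. We assume that $E\ne G$, so that $E$ is discrete.

The set $T$ was described by Shkalikov and Tumanov \cite{ST}; see also \cite{ST2}. The
argument outlined in \cite{ST} computes the characteristic determinant from WKB
solutions in canonical domains, joined by transition matrices, and applies Rouch\'e's
theorem. The product of matrices depends on the shape of the Stokes graph. It is written
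out for a complex with two turning points, while larger complexes and overlapping curves
are deferred. In the proof of the main theorem below, the determinant is computed only
off the limit graph, where it grows like $e^{kd}$ with $d$ a distance between $a$ and $b$.
If the eigenvalues avoided a disc, $d$ could not be smaller at the centre than on
average. We show that at a point of the graph it is strictly smaller
(Lemma~\ref{key}).

Several ingredients are known. Nedelec \cite{Ned} proved, for Schr\"odinger operators on
a segment, that a progressive path excludes limit spectrum, and obtained a converse at
large energies. Geodesics of the metric $|P|^{1/2}|dz|$ were related to the accumulation
of eigenvalues by Shapiro \cite{Shap}. For the interpretation of WKB exponents as
distances in a tree see \cite{KNPS}; inequality \eqref{four} below is a form of the
four-point condition for trees. Locating zeros through the failure of harmonicity of a
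limit of normalized logarithms is a standard device, see Sokal \cite{Sok}. The phases in
the quantization formulas are found by going round the turning points, as in Zwaan's
method \cite{Head}.

Let us fix the terminology. Away from the turning points,
$S(z)=\int^z\sqrt{P(\zeta,\lambda)}\,d\zeta$ is a local coordinate. An arc with no
turning points inside it is {\it vertical} if $\re S$ is constant on it, and
{\it horizontal} if $\im S$ is. A {\it Stokes line} is a maximal open vertical arc issuing
from a turning point. The Stokes lines and turning points form the {\it Stokes graph},
whose connected components are the {\it Stokes complexes}. The components of the
complement of a complex are its {\it basic domains}. We use the following classical facts,
for $\lambda\notin E$; see \cite{EF,Fed} for (A), (B) and \cite{Str} for (C).

\begin{itemize}
\item[(A)] A complex is a tree whose vertices, the turning points, have degree three and
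whose unbounded edges tend to infinity. Each of its basic domains is bounded by one doubly
infinite path of the tree.
\item[(B)] To each Stokes sector belongs a component $H$ of the complement of the Stokes
graph. It contains the far part of every ray interior to the sector, and a branch of $S$
maps it conformally onto the half-plane $\re S>0$. Different sectors have different
components.
\item[(C)] The metric $|dS|$ is complete, and any two points are joined by a shortest path.
The turning points on this path, its {\it vertices}, cut it into {\it edges} which are
straight in the coordinate $S$. The full angle at a vertex is $3\pi$, and both angles
between consecutive edges are at least $\pi$.
\end{itemize}

\begin{Definition}
(After \cite{ST}.) The points $a$ and $b$ are {\it linked} with respect to a complex if both
lie in the union of one of its Stokes lines and the two basic domains adjacent to that line.
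Here an infinite point is represented by the far part of its ray. A point
$\lambda\in G\setminus E$ belongs
\begin{itemize}
\item to the {\it balanced} set $\gamma(a,b)$ if $a$ and $b$ are finite and are joined by a
vertical arc;
\item to the {\it essential critical} set $\gamma_j^b(a)$ if $a$ is finite and lies on a Stokes
line issuing from $z_j$, and $a,b$ are not linked with respect to the complex of $z_j$
(the set $\gamma_j^a(b)$ is defined symmetrically);
\item to the {\it essential singular} set $\gamma_{j,l}^{a,b}$ if $z_j$ and $z_l$ are joined
by a Stokes line, and $a,b$ are not linked with respect to their complex.
\end{itemize}
\end{Definition}

In \cite{ST} a point is called balanced if $a$ and $b$ lie in a canonical domain and
$\re S(a)=\re S(b)$ there. This is the same condition, because the level sets of $\re S$ in a
canonical domain are connected and every vertical arc lies in such a domain. Put
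\begin{equation}\label{Sigma}
\Sigma=\gamma(a,b)\cup\bigcup_j\gamma_j^b(a)\cup\bigcup_j\gamma_j^a(b)\cup
\bigcup_{j,l}\gamma_{j,l}^{a,b}.
\end{equation}
If $b$ is infinite, the first and third terms are absent. If both points are infinite, only
the last term remains. The three basic domains of a complex with one turning point are
pairwise adjacent, so $a$ and $b$ can fail to be linked only with respect to a complex that
has several turning points or passes through $a$ or $b$. Hence {\it a point $\lambda\notin E$
lies in $\Sigma$ if and only if it is balanced or $a,b$ are not linked with respect to some
complex.}

The sets in \eqref{Sigma} lie on level sets of harmonic functions of the form
$\re\int\sqrt P\,dz$. In \cite{ST} they are taken to be curves, which tacitly excludes
functions that vanish identically. We need only the consequence that $\Sigma$ has zero area.
Example~2 shows that the theorem is false without an assumption of this kind.

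\begin{Theorem}\label{main}
Let $\Sigma$ have zero area. Then $T$ is the closure of $\Sigma$ in $G$. Moreover, each
neighbourhood of a point of $T$ contains eigenvalues for all sufficiently large $k$.
\end{Theorem}

This is Theorem~2 of \cite{ST} in all three of its cases. Taking the closure restores the
points of the discrete set $E$ that lie on the curves or are their endpoints. The branch
points of the $z_j$, which are removed from $G$ in \cite{ST}, may be kept.

\begin{Theorem}\label{quant}
Let $\lambda_0$ belong to exactly one of the sets in \eqref{Sigma}. Let $\sigma$ be the
vertical arc in the definition of that set, and $N\in\{0,1,2\}$ the number of turning points
among its ends. Let $S_\sigma(\lambda)$ be the integral of $\sqrt P$ along $\sigma$, taken with
$\im S_\sigma(\lambda_0)>0$ and continued analytically. Then, near $\lambda_0$ and for large
$k$, the eigenvalues are precisely the solutions of
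\[
kS_\sigma(\lambda)+\varepsilon(\lambda,k)=\Bigl(m-\frac N4\Bigr)\pi i,\qquad m\in\mathbb Z,
\]
where $\varepsilon$ is holomorphic in $\lambda$ and is uniformly $O(k^{-1})$.
\end{Theorem}

Where $S_\sigma'\ne0$, dropping $\varepsilon$ moves each solution by $O(k^{-2})$. This gives
the three quantization formulas of \cite[Theorem~3]{ST}. Theorem~\ref{quant} is not used in
the proof of Theorem~\ref{main}.

\medskip
We turn to the proofs. All paths are piecewise smooth. The {\it length} of a path refers to
the metric $|dS|$. Its {\it width} and the associated distance are
\[
|\beta|=\int_\beta\bigl|\re(\sqrt P\,dz)\bigr|,\qquad
d(p,q)=\inf\{|\beta|:\ \beta\text{ joins $p$ to $q$}\};
\]
a subscript will indicate the value of $\lambda$. The function $d$ satisfies the triangle
inequality, is locally bounded, and vanishes between points of the same complex. Being an
infimum of continuous functions, it is upper semicontinuous in the coefficients of $P$.

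A path $z(t)$ is {\it progressive} if it avoids the turning points and
$\re(\sqrt P\,\dot z)>0$, one-sided derivatives included, for a branch of the root continuous
along it. This branch is always the one used. A progressive path stays progressive under small
changes of $P$.

\begin{Lemma}\label{gronwall}
Let a path $\beta$ from $p$ to $q$ avoid the turning points. Along $\beta$ write a solution of
the equation in \eqref{problem} as
\[
y=P^{-1/4}(u+v),\qquad y'=kP^{1/4}(u-v),
\]
and let $u(p),v(p)=O(1)$. Then $|u(q)|+|v(q)|=O(e^{k|\beta|})$. If $\beta$ is progressive and
$B=\int_\beta\sqrt P\,dz$, then
\[
u(q)=e^{kB}\bigl(u(p)+O(k^{-1})\bigr),\qquad v(q)=e^{kB}\,O(k^{-1}).
\]
The estimates are uniform under small changes of the coefficients of $P$.
\end{Lemma}

\begin{proof}
With $r=P'/(4P)$ the equation becomes
\[
u'=k\sqrt P\,u+rv,\qquad v'=-k\sqrt P\,v+ru .
\]
Gronwall's inequality for $|u|^2+|v|^2$ gives the first claim. On a progressive path it shows
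that $\tilde u=e^{-kS}u$ and $\tilde v=e^{-kS}v$, where $S(p)=0$, are bounded. They satisfy
$\tilde v'=-2k\sqrt P\,\tilde v+r\tilde u$ and $\tilde u'=r\tilde v$. Since
$\re(\sqrt P\,\dot z)\geqslant\delta>0$, the first equation gives
$\tilde v=O(e^{-2k\delta t}+k^{-1})$, and the second then gives $\tilde u=u(p)+O(k^{-1})$.
\end{proof}

For finite $p$, let $y_p$ be the solution with $y_p(p)=0$, $y_p'(p)=k$. The value $y_p(q)$ is
holomorphic in $\lambda$, and it is $O(e^{Ck})$ locally uniformly by Gronwall's inequality for
$(y,y'/k)$. Suppose that $p$ and $q$ are not turning points. Any path between them can be moved
off the turning points with an arbitrarily small gain in width, so Lemma~\ref{gronwall} yields
\begin{equation}\label{upper}
\limsup_{k\to\infty}k^{-1}\log|y_p(q)|\leqslant d(p,q).
\end{equation}
If $p$ is joined to $q$ by a progressive path $\beta$, it yields
\begin{equation}\label{wkb}
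y_p(q)=\tfrac12P^{-1/4}(p)\,P^{-1/4}(q)\,e^{kB}\bigl(1+O(k^{-1})\bigr).
\end{equation}
Comparing the two formulas, we see that
\begin{equation}\label{minimal}
|\beta|=\re B=d(p,q)\qquad\text{for every progressive path $\beta$.}
\end{equation}

In the next three lemmas $a$ and $b$ are finite, the parameter is not in $E$, and $g$ is a
shortest path from $a$ to $b$. The last assertion of the first of them is classical \cite{Str}.

\begin{Lemma}\label{round}
If $g$ has no vertical edge, it can be made progressive by changes near its vertices which
preserve its width. In all cases $|g|=d(a,b)$.
\end{Lemma}

\begin{proof}
The Stokes lines divide a neighbourhood of a vertex into three sectors of angle $\pi$. By (C),
two non-vertical edges at this vertex lie in different sectors. These sectors share a Stokes
line, and $S$ maps their union with that line onto a disc slit along a vertical radius. The
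edges become radii of the left and right half-discs. Replace the corner by two short segments
meeting on the other vertical radius. Then $\re S$ is strictly monotone through the corner, and
the width is unchanged.

For the last assertion replace $P$ by $e^{2i\theta}P$. The metric and $g$ stay the same, and for
small $\theta\ne0$ no edge is vertical. By \eqref{minimal}, $g$ then has the least width among
all paths from $a$ to $b$. Let $\theta\to0$.
\end{proof}

\begin{Lemma}\label{dictionary}
The point $\lambda$ lies in $\Sigma$ if and only if $g$ has a vertical edge. Each vertical edge
places $\lambda$ in the set of \eqref{Sigma} labelled by the ends of that edge.
\end{Lemma}

\begin{proof}
If there is no vertical edge, Lemma~\ref{round} gives a progressive path from $a$ to $b$. By
\eqref{minimal}, $d$ is positive between any two of its points. So $\lambda$ is not balanced, and
the path meets each complex at most once. Hence $a$ and $b$ are linked with respect to every
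complex.

Let $\sigma$ be a vertical edge. If $\sigma=g$, then $\lambda$ is balanced. Otherwise $\sigma$
ends at a turning point and lies in a complex $\Gamma$; we must show that $a$ and $b$ are not
linked with respect to $\Gamma$. Since $|g|=d(a,b)$, the part of $g$ between its first point $w$
and its last point $w'$ on $\Gamma$ has width zero. It is therefore an arc $A\supset\sigma$ of the
tree $\Gamma$. Let $K_a=\{a\}$ if $a\in\Gamma$, and otherwise let $K_a$ be the boundary of the
basic domain containing $a$. In the second case $g$ reaches $w$ along a non-vertical edge, so $w$
is a vertex, and by (C) this edge lies in the sector opposite to $A$. Thus $K_a$ passes through $w$
along the two Stokes lines that do not begin $A$. In both cases $K_a$ is a connected subset of the
tree with $K_a\cap A=\{w\}$. Likewise $K_b\cap A=\{w'\}$, and so $K_a\cap K_b=\varnothing$.

If $a$ and $b$ were linked by means of a Stokes line $\ell$, each of $K_a$, $K_b$ would either
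contain $\ell$ or be a point of $\ell$. Being disjoint, both would be points of $\ell$. Then
$A\subset\ell$, whereas $A$ contains a turning point.
\end{proof}

Denote by $\M_U$ the area mean over $\lambda\in U$.

\begin{Lemma}\label{key}
Let $\Sigma$ have zero area and $\lambda_0\in\Sigma$. Then for all small discs $U$ centred at
$\lambda_0$
\[
d_{\lambda_0}(a,b)<\M_U\,d_\lambda(a,b).
\]
\end{Lemma}

\begin{proof}
{\it A transversal.} First let $\lambda=\lambda_0$, and let $\sigma$ be a vertical edge of $g$.
The horizontal trajectories issuing from the turning points cross $\sigma$ in a countable set.
Take an interior point $c$ of $\sigma$ outside this set. The horizontal trajectory $L$ through $c$
then continues indefinitely both ways. Parametrize it by $x=\re S$, with $L(0)=c$. By
\eqref{minimal}, $d(L(x),L(x'))=|x-x'|$. Hence $L$ is a simple curve tending to infinity at both
ends, and it divides the plane in two. The path $g$ crosses $L$ at $c$ and meets it nowhere else.
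Indeed, an arc of $g$ from $c$ to $L(x)$ would contain a vertical piece. Its length would exceed
its width, and hence the length $|x|$ of the arc of $L$ with the same ends, although $g$ is
shortest. Thus $L$ separates $a$ from $b$.

Since $L$ is closed and free of turning points, $P(z,\lambda)/P(z,\lambda_0)\to1$ uniformly on $L$
as $\lambda\to\lambda_0$. So for $\lambda$ in a small disc $U\subset G\setminus E$ the arcs of $L$
are progressive and $d_\lambda(c,L(x))\geqslant|x|/2$. A progressive path from $a$ to $b$ meets $L$
at some point $z$, and by \eqref{minimal} we have
$d_\lambda(c,z)\leqslant d_\lambda(c,a)+d_\lambda(a,b)$, which is bounded on $U$. We can therefore
fix $p,q\in L$, on opposite sides of $c$ and independent of $\lambda$, so that every such $z$ lies
strictly between them. By \eqref{minimal}, the function $h(\lambda)=d_\lambda(p,q)$ is the real
part of an integral along $L$, and so is harmonic in $U$. Put
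\[
F(\lambda)=d_\lambda(a,p)+d_\lambda(a,q)+d_\lambda(b,p)+d_\lambda(b,q).
\]

{\it An upper bound.} For $\lambda\in U\setminus\Sigma$ there is a progressive path from $a$ to
$b$, and we claim that
\begin{equation}\label{four}
F(\lambda)<2d_\lambda(a,b)+2h(\lambda).
\end{equation}
Join $a$ and $b$ to $p$ and $q$ by following this path to $z$ and then following $L$. The four
widths add up to the right-hand side. One of them can be reduced: leave the path from $a$ shortly
before $z$ and reach $L$ by a vertical arc. This lands closer to one of the points $p$, $q$, and
proves \eqref{four}.

{\it A lower bound.} Let $\beta$ follow $g$ from $a$ to $c$ and then $L$ from $c$ to $p$. Replace
$P$ by $e^{2i\theta}P$, and mark widths and distances for this potential by $\theta$. At $\lambda_0$,
for small $\theta\neq0$ of the appropriate sign, the new $\re S$ is strictly monotone through the
right angle at $c$. By Lemma~\ref{round}, $\beta$ can then be made progressive without changing its
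width. The functions $k^{-1}\log|y_a(p)|$, formed for the new potential, are subharmonic in $\lambda$
and uniformly bounded above. Apply \eqref{wkb} at $\lambda_0$, the sub-mean value inequality, and
then Fatou's lemma with \eqref{upper}:
\[
|\beta|_{\lambda_0,\theta}
\leqslant\limsup_{k\to\infty}\M_U\,k^{-1}\log|y_a(p)|
\leqslant\M_U\,d_{\lambda,\theta}(a,p).
\]
Let $\theta\to0$. Upper semicontinuity and Fatou's lemma give
$|\beta|_{\lambda_0}\leqslant\M_U\,d_\lambda(a,p)$. The same holds for the pairs $(a,q)$, $(b,p)$,
$(b,q)$, each with its own sign of $\theta$. Add the four inequalities and use \eqref{four}, which
holds almost everywhere:
\[
2|g|_{\lambda_0}+2h(\lambda_0)\leqslant\M_UF<2\M_U\,d_\lambda(a,b)+2h(\lambda_0).
\]
Since $|g|_{\lambda_0}=d_{\lambda_0}(a,b)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for finite $a$ and $b$]
The eigenvalues are the zeros of $\Delta(\lambda,k)=y_a(b)$.

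1. Let $\lambda_0\notin\Sigma\cup E$. Lemmas~\ref{round} and~\ref{dictionary} give a progressive
path from $a$ to $b$. Formula \eqref{wkb} holds uniformly near $\lambda_0$, so
$\lambda_0\notin T$. The path persists for nearby $\lambda$, so $\Sigma$ is closed in $G\setminus E$.

2. Let $\lambda_0\in\Sigma$, and suppose that some disc centred at $\lambda_0$ contains no
eigenvalues for a sequence $k\to\infty$. Along this sequence the functions $k^{-1}\log|\Delta|$ are
harmonic in the disc and locally uniformly bounded above. By \eqref{wkb} and \eqref{minimal} they
converge to $d_\lambda(a,b)$ almost everywhere. By Harnack's inequality they are uniformly bounded
on any smaller concentric disc $U$. The mean value property and \eqref{upper} now give
\[
\M_U\,d_\lambda(a,b)=\lim k^{-1}\log|\Delta(\lambda_0,k)|\leqslant d_{\lambda_0}(a,b),
\]
contrary to Lemma~\ref{key}. So every neighbourhood of a point of $\Sigma$, and hence of a point of
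its closure, contains eigenvalues for all large $k$.

3. Let $\lambda_0\in E$ lie outside the closure of $\Sigma$. Divide a small circle about $\lambda_0$
into finitely many arcs, on each of which \eqref{wkb} holds with a fixed path. By the argument
principle, the number of zeros of $\Delta$ inside the circle is $\tau k-\nu/4+o(1)$, where $\tau$
is a real constant and $\nu\geqslant0$ is the order of vanishing of $P(a,\lambda)P(b,\lambda)$ at
$\lambda_0$. This number is an integer for every large real $k$, so $\tau=0$. It is also
nonnegative, so $\nu=0$ and there are no zeros. Thus $\lambda_0\notin T$.
\end{proof}

Step 3 also shows that every $\lambda$ at which a boundary point is a turning point belongs to the
closure of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{main} for infinite boundary points]
Let $a=e^{i\varphi}\infty$, and restrict $\lambda$ to a disc compactly contained in $G$. We replace
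$a$ by a finite point. By the assumption on $\varphi$, there is $R_0$ such that
$|\re(e^{i\varphi}\sqrt P)|\geqslant1$ on the ray for $r\geqslant R_0$. By \eqref{minimal},
$d(R_0e^{i\varphi},re^{i\varphi})\geqslant r-R_0$. On the other hand, the distance $d$ from
$R_0e^{i\varphi}$ to any point of the Stokes graph, and to $b$ if $b$ is finite, is at most a
constant $M$ independent of $\lambda$. Take $a^*=Re^{i\varphi}$ with $R>R_0+M$. Choose $b^*$ in the
same way if $b$ is infinite, and put $b^*=b$ otherwise.

Let $\lambda\notin E$. The tail $r\geqslant R$ of the ray misses the Stokes graph, so it lies in the
domain $H$ of (B). Let $H_a\subset H$ be the half-plane $\re S\geqslant\re S(a^*)$. Then
$b^*\notin H_a$. For infinite $b$ this follows from (B), and for finite $b$ from the choice of $R$,
because each point of $H_a$ is joined to the tail by a vertical arc. Hence $a^*$ and $b^*$ are not
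joined by a vertical arc. They are linked with respect to the same complexes as $a$ and $b$, so the
pair $a^*,b^*$ has the same set $\Sigma$ in our disc. Moreover, a progressive path from $a^*$ to a
point outside $H_a$ continues the incoming ray progressively: if it started towards larger values of
$\re S$, it would never leave $H_a$.

We now use the Liouville--Green theorem on a ray \cite[Ch.~6, Theorem~11.1]{Olv}, \cite{Fed}. For large
$k$, the solutions that tend to zero along the ray are the multiples of one solution $y_a$. It is
holomorphic in $\lambda$ and has $(u,v)=(1,0)+O(k^{-1})$ at $a^*$, uniformly in $\lambda$, for the branch
in which the incoming ray is progressive. Define $y_b$ in the same way if $b$ is infinite. The eigenvalues
are the zeros of
\[
\Delta=k^{-1}(y_a'y_b-y_ay_b')=2(u_av_b-v_au_b),
\]
which we evaluate at $b^*$. In the branch continued along a progressive path from $a^*$, the pair
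$(u_b,v_b)$ equals $\frac12P^{-1/4}(b)\,(1,-1)$ for finite $b$ and $(0,\pm i)+O(k^{-1})$ for infinite $b$.
By Lemma~\ref{gronwall}, $\Delta$ satisfies \eqref{upper} and \eqref{wkb} with $p=a^*$, $q=b^*$, except
that the constant factor changes and $P^{-1/4}$ appears only at a finite boundary point. Steps 1--3 now
apply to the pair $a^*,b^*$, with $\nu$ counting only finite boundary points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Replace infinite points by $a^*$, $b^*$ as above, keeping the solutions $y_a$, $y_b$. By
Lemma~\ref{dictionary}, $\sigma$ is the only vertical edge of $g$ at $\lambda_0$. Let it run from $w$
to $w'$. Near its interior fix a branch $\rho$ of $P^{1/4}$ such that $S_w(z)=\int_w^z\rho^2\,d\zeta$
has increasing imaginary part along $\sigma$. Take points $p,q$ close to the middle of $\sigma$ with
$\re S_w(p)>0>\re S_w(q)$.

Follow $g$ from $a$ to $w$ and then go straight to $p$ or to $q$. If $w$ is a vertex, $g$ arrives through
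the sector opposite to $\sigma$, so the construction of Lemma~\ref{round} makes both paths progressive;
they pass $w$ on different sides. By Lemma~\ref{gronwall}, uniformly for $\lambda$ near $\lambda_0$,
\[
\frac{y_a(q)}{y_a(p)}=\kappa\,\frac{\rho(p)}{\rho(q)}\,e^{-k(S_w(p)+S_w(q))}\bigl(1+O(k^{-1})\bigr).
\]
If $w=a$, the two paths carry the branches $\rho$ and $i\rho$, and \eqref{wkb} gives $\kappa=-1$. If $w$
is a turning point, the branch that equals $\rho$ at $p$ reaches $q$ by going clockwise round $w$. It
equals $-i\rho$ there, so $\kappa=i$. The same formula holds for $y_b$, with $S_{w'}=S_w-S_\sigma$ in
place of $S_w$. Its constant is $\kappa'=-1$ if $w'=b$, and $\kappa'=-i$ if $w'$ is a turning point,
since the turn is now counterclockwise.

By \eqref{wkb}, no nontrivial solution vanishes at both $p$ and $q$. So $y_a$ and $y_b$ are proportional
exactly when the two ratios agree, that is, when
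$e^{2kS_\sigma}(1+O(k^{-1}))=\kappa/\kappa'=(-i)^N$. The error term is holomorphic in $\lambda$, and it
remains to take logarithms.
\end{proof}

\bigskip
{\Large\bf\noindent Examples}
\bigskip

{\bf Example 1.} {\it The Couette model} \cite{Sh,ST}. Let $P=i(z-\lambda)$, $a=-1$, $b=1$. The metric
$|dS|$ is a cone with apex $\lambda$, where angles are $3/2$ times the Euclidean ones. So $g$ passes
through the apex exactly when $[-1,1]$ is seen from $\lambda$ at an angle of at least $2\pi/3$. Its edges
are then the segments from $\lambda$ to $\pm1$, and such an edge is vertical when
$\arg(\pm1-\lambda)\in\{\pi/6,\,5\pi/6,\,3\pi/2\}$. This gives the two segments joining $\pm1$ to
$-i/\sqrt3$.

For the remaining $\lambda$, the path $g$ is a single edge. Only the vertical trajectories in the sector
$\pi/6<\arg(z-\lambda)<5\pi/6$ have chords parallel to the real axis, and these trajectories are convex and
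symmetric about the line $\re z=\re\lambda$. This gives the ray from $-i/\sqrt3$ to $-i\infty$. By
Lemma~\ref{dictionary} and Theorem~\ref{main}, $T$ is the union of the two closed segments and the ray.

\bigskip
{\bf Example 2.} {\it The assumption on $\Sigma$ cannot be omitted.} Let $P=z$ for all $\lambda$, so that
$S=\frac23z^{3/2}$, and let $a$, $b$ be the ends of the vertical arc $S=1+it$, $0\leqslant t\leqslant1$.
Every $\lambda$ is balanced, so $\Sigma=G$. The substitution $y=z^{-1/4}f(t)$ turns \eqref{problem} into
\[
-f''=\Bigl(k^2-\frac5{36(1+it)^2}\Bigr)f,\qquad f(0)=f(1)=0.
\]
Multiplying by $\bar f$, integrating and taking imaginary parts gives
$\int_0^1t(1+t^2)^{-2}|f|^2\,dt=0$. Thus there are no eigenvalues for any $k>0$, and $T$ is empty.

\end{document}
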